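\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Av}{Av}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\shP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\CeP}{\mathsf{C}_{=}\mathsf{P}}

\title{Enumeration of Principal Permutation Classes is \#P-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that computing the number of permutations of size $n$ that avoid a
single classical pattern is $\shP$-hard when the pattern is part of the input.
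From two Boolean formulas we build a permutation $\gamma$ of linear size such
that the counting sequences of $\Av(\gamma\oplus1)$ and $\Av(1\oplus\gamma)$
agree below a known size, and at that size differ by exactly the difference
between the numbers of satisfying assignments. It follows that no general
algorithm for principal classes runs in time $2^{o(n)}$ unless the exponential
time hypothesis fails, and that deciding which of two patterns has more avoiders
of a given size is $\PP^{\NP}$-complete. The proof rests on an identity, valid
for every pattern $\gamma$, that derives the first terms of the enumeration of
$\Av(\gamma\oplus1)$ from that of $\Av(\gamma)$ and identifies the first
correction.
\end{abstract}

\section{Introduction}

We identify a permutation $\sigma$ of \emph{size} $|\sigma|=n$ with its set of
points $(i,\sigma(i))$, and call the two coordinates of a point its
\emph{position} and its \emph{value}. A subset of the points is regarded as a
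smaller permutation. An \emph{occurrence} of a pattern $\pi$ in $\sigma$ is an
injection from the points of $\pi$ to the points of $\sigma$ that preserves the
order of positions and the order of values. For example, the entries $3,5,2$ of
$35241$ give an occurrence of $231$. If there is an occurrence then $\sigma$
\emph{contains} $\pi$, and otherwise it \emph{avoids} $\pi$. The permutations
avoiding $\pi$ form the \emph{principal class} $\Av(\pi)$, and $\Av_n(\pi)$ is
the set of those of size $n$. Two patterns are \emph{Wilf-equivalent} if they
have equally many avoiders of every size.

A set of points is \emph{southwest} of another if each point of the first has
smaller position and smaller value than each point of the second. The other
directions are defined likewise. The \emph{sum} $\alpha\oplus\beta$ consists of
a copy of $\alpha$ southwest of a copy of $\beta$, and the \emph{skew-sum}
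$\alpha\ominus\beta$ of a copy of $\alpha$ northwest of a copy of $\beta$. Thus
$12\oplus21=1243$ and $12\ominus21=3421$. A permutation that is not a skew-sum
of two non-empty permutations is \emph{skew-indecomposable}. An occurrence of
such a permutation in a skew-sum lies within one summand.

\citet{wilf} proposed judging an answer to an enumeration problem by the time
needed to evaluate it. For permutation classes, much work has gone into general
methods that turn a list of forbidden patterns into a fast counting algorithm.
These include enumeration schemes \citep{zeilberger}, the substitution
decomposition \citep{aa}, the insertion encoding \citep{alr} and the staircase
encoding \citep{bnu}. Principal classes have largely resisted them.
Polynomial-time algorithms are known for special patterns, such as the monotone
ones \citep{gessel}, the pattern $1342$ \citep{bona} and the patterns
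$12\cdots j\oplus231$ \citep{ulfarsson}, but not in general; see \citet{gip} and
\citet{vatter}.

On the negative side, \citet{gp} constructed a large finite set of patterns
whose avoiders cannot be counted in polynomial time unless
$\mathsf{EXP}=\oplus\mathsf{EXP}$. They use the many patterns to force
permutations to simulate a machine. \citet{zj} showed that three patterns of
size four can already give a generating function that is not D-finite, although
this is no obstacle to fast counting. To our knowledge, no hardness result was
known for counting the avoiders of one pattern. Testing whether a given
permutation contains a given pattern is $\NP$-complete \citep{bbl}, but summing
over all permutations can erase the structure of the pattern. For instance,
every pattern of size $k$ is contained in exactly $k^2+1$ permutations of size
$k+1$ \citep{pratt}, and the count for size $k+2$ takes at most $k$ values
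\citep{rw}.

We show that later terms can express any Boolean counting problem. By a
\emph{formula} $\Phi$ we mean a conjunction of clauses, each a disjunction of
three literals on distinct variables, with some of the variables declared
\emph{free}. We write $\#\Phi$ for the number of assignments to the free
variables that extend to a satisfying assignment. When all variables are free,
this is the usual number of solutions. We write $\|\Phi\|$ for the number of
variables plus the number of clauses.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm that, given formulas $\Phi$ and $\Psi$,
outputs a permutation $\gamma$ and an integer $n>|\gamma|$, with
$n=O(\|\Phi\|+\|\Psi\|)$, such that
\[
|\Av_m(\gamma\oplus1)|-|\Av_m(1\oplus\gamma)|=
\begin{cases}
0 & \text{if } m<n,\\
\#\Phi-\#\Psi & \text{if } m=n.
\end{cases}
\]
\end{theorem}

Table~\ref{tab:results} lists the main consequences. In all of them the pattern
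is part of the input, whereas the set of \citet{gp} is fixed. We do not settle
the complexity for any fixed pattern.

\begin{table}[htpb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Problem & Complexity & Result\\ \hline
Compute $|\Av_n(\pi)|$ & $\shP$-hard & Corollary~\ref{cor:sharp}\\
Compute $|\Av_n(\pi)|$ & not in time $2^{o(n)}$, under ETH & Corollary~\ref{cor:eth}\\
Is $|\Av_n(\pi)|>|\Av_n(\tau)|$? & $\PP^{\NP}$-complete & Corollary~\ref{cor:compare}\\
Is $|\Av_m(\pi)|=|\Av_m(\tau)|$ for all $m\le n$? & $\CeP^{\NP}$-complete & Corollary~\ref{cor:compare}
\end{tabular}
\caption{The problems treated in this paper. The integer $n$ is given in unary.}
\label{tab:results}
\end{table}

Our starting point is the work of \citet{bnu}. For $B=\{2314,3124\}$ and a set
$P$ of skew-indecomposable patterns, they obtain the generating function of
$\Av(B,1\oplus P)$ from that of $\Av(B,P)$ by a rule that does not depend on
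$P$. In Section~\ref{sec:append} we ask what remains when $B$ is removed. There
is still a universal rule, but it holds only up to a certain size, and its first
error counts permutations that we call \emph{forks}. Section~\ref{sec:sums}
describes the smallest forks of a sum. In Section~\ref{sec:formulas} we encode
the solutions of a formula as permutations containing two given patterns, and in
Section~\ref{sec:chain} we turn these into the forks of a single pattern.
Theorem~\ref{thm:main} and its corollaries are proved in
Section~\ref{sec:hard}.

\subsection{Counting problems}\label{sec:complexity}

The following notions are used only in Section~\ref{sec:hard}. A function is in
$\shP$ if it counts the accepting computations of a nondeterministic
polynomial-time machine, and in $\shP^{\NP}$ if the machine may also query an
$\NP$ oracle. The differences of two functions in $\shP^{\NP}$ form the class
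$\GapP^{\NP}$, which is closed under products and under sums of polynomially
many terms \citep{ffk}. The classes $\PP^{\NP}$ and $\CeP^{\NP}$ consist of the
languages $\{w:F(w)>0\}$ and $\{w:F(w)=0\}$, respectively, with
$F\in\GapP^{\NP}$. By the sparsification lemma of \citet{ipz}, the
\emph{exponential time hypothesis} (ETH) implies that the satisfiability of a
formula $\Phi$ cannot be decided in time $2^{o(\|\Phi\|)}$. The next lemma is
standard; compare \citet{kst}.

\begin{lemma}\label{lem:gap}
Let $F\in\GapP^{\NP}$. From an input $w$ one can compute in polynomial time
formulas $\Phi$ and $\Psi$ with $F(w)=\#\Phi-\#\Psi$.
\end{lemma}
\begin{proof}
Describe a computation of an oracle machine by the string $y$ of its
nondeterministic choices and oracle answers, padded to a fixed polynomial
length. Let $L_1$ be the set of pairs $(w,y)$ for which the computation accepts
and all positive answers are correct. Let $L_2\subseteq L_1$ be the set of those
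for which some negative answer is wrong. Both languages are in $\NP$, and the
number of accepting computations is
$|\{y:(w,y)\in L_1\}|-|\{y:(w,y)\in L_2\}|$. A sum of two counts of this kind is
again such a count, using one more bit in $y$. Hence $F$ is a difference of two
of them. The Cook--Levin construction writes each as $\#\Phi$ for a formula
whose free variables are the bits of $y$.
\end{proof}

\section{Appending a point to a pattern}\label{sec:append}

Let $\gamma$ be a non-empty pattern. A permutation contains $\gamma\oplus1$
exactly when it has a point northeast of an occurrence of $\gamma$. The region
available to that point is bounded by a staircase, which is familiar from the
work of \citet{bwx}. We are interested in the smallest permutations for which
the staircase has more than one step.

\begin{definition}
The \emph{corner} of an occurrence of $\gamma$ in $\sigma$ is the pair $(x,y)$,
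where $x$ is the largest position and $y$ the largest value that it uses. The
\emph{minimal corners} of $\sigma$ are the corners that are minimal in the
coordinatewise order. We call $\sigma$ a \emph{fork} of $\gamma$ if it has at
least two minimal corners.
\end{definition}

For example, $35241$ is a fork of $231$, with minimal corners $(3,5)$ and
$(5,4)$; see Figure~\ref{fig:fork}.

\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=.42]
\foreach \x in {1,...,5}{\draw[ultra thin,gray] (\x,0)--(\x,6) (0,\x)--(6,\x);}
\draw[very thick,blue] (3,6)--(3,5)--(5,5)--(5,4)--(6,4);
\foreach \x/\y in {1/3,2/5,3/2,4/4,5/1}{\fill (\x,\y) circle (5pt);}
\foreach \x/\y in {3/5,5/4}{\draw[thick,blue,fill=white] (\x,\y) circle (6pt);}
\begin{scope}[shift={(10,-1)}]
\foreach \x in {1,...,7}{\draw[ultra thin,gray] (\x,0)--(\x,8) (0,\x)--(8,\x);}
\draw[very thick,blue] (3,8)--(3,6)--(6,6)--(6,4)--(8,4);
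\foreach \x/\y in {1/3,2/6,3/2,5/4,6/1}{\fill (\x,\y) circle (5pt);}
\foreach \x/\y in {4/7,7/5}{\fill[red] (\x,\y) circle (5pt);}
\foreach \x/\y in {3/6,6/4}{\draw[thick,blue,fill=white] (\x,\y) circle (6pt);}
\node[above right] at (4,7) {$P$};
\node[above right] at (7,5) {$Q$};
\end{scope}
\end{tikzpicture}
\caption{On the left, the fork $35241$ of $231$ with its minimal corners
circled. On the right, the same fork with the two extra points from the proof
of Theorem~\ref{thm:append}.}
\label{fig:fork}
\end{figure}

\begin{lemma}\label{lem:smallest}
Let $\sigma$ be a fork of $\gamma$ of the smallest possible size $s$. Then
$\sigma$ has exactly two minimal corners, and they are of the form $(x,s)$ and
$(s,y)$ with $x,y<s$. If $f$ and $g$ are occurrences with these corners, then
$\sigma=f(\gamma)\cup g(\gamma)$.
\end{lemma}
\begin{proof}
Let $f$ and $g$ be any occurrences with distinct minimal corners. Their corners
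remain distinct and minimal in the permutation $f(\gamma)\cup g(\gamma)$. This
permutation is therefore a fork, so it is all of $\sigma$. The two corners are
incomparable, and the union includes the highest and the rightmost point of
$\sigma$. Hence they have the stated form. There is no third minimal corner,
since two minimal corners cannot share a coordinate.
\end{proof}

\begin{definition}
The \emph{weight} of the fork in Lemma~\ref{lem:smallest} is $(s-x)(s-y)$. A
pattern $\gamma$ is \emph{$r$-stable} if it has no fork of size less than
$|\gamma|+r$. In that case $w_r(\gamma)$ denotes the total weight of its forks
of size $|\gamma|+r$, which is $0$ if there are none.
\end{definition}

Let $C_m(\gamma)=m!-|\Av_m(\gamma)|$ be the number of permutations of size $m$
that contain $\gamma$.

\begin{theorem}\label{thm:append}
There are integers $a_{m,j}$, depending only on $m$ and $j$, such that every
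$r$-stable pattern $\gamma$ satisfies
\[
C_m(\gamma\oplus1)=\sum_{j=0}^{m}a_{m,j}\,C_j(\gamma)-
\begin{cases}
0 & \text{if } m<|\gamma|+r+2,\\
w_r(\gamma) & \text{if } m=|\gamma|+r+2.
\end{cases}
\]
\end{theorem}
\begin{proof}
Let $\sigma$ have size $m$. List its minimal corners as
$(x_1,y_1),\dots,(x_t,y_t)$, with $x_1<\dots<x_t$ and $y_1>\dots>y_t$. For
$1\le i<t$, call $(x_{i+1},y_i)$ the $i$-th \emph{notch}. Say that a pair
$(x,y)$ is \emph{active} if $\sigma$ has a point with position greater than $x$
and value greater than $y$. Let $e(\sigma)$ be the number of active minimal
corners minus the number of active notches. We evaluate the sum of $e(\sigma)$
over all $\sigma$ in two ways.

The \emph{box} at $(x,y)$ is the set of points of $\sigma$ with position at most
$x$ and value at most $y$. Let $\chi(x,y)$ be $1$ if this box contains $\gamma$
and $0$ otherwise. The indices $i$ with $(x_i,y_i)\le(x,y)$ form an interval,
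and the $i$-th notch is at most $(x,y)$ exactly when both $i$ and $i+1$ lie in
that interval. Thus $\chi(x,y)$ is the number of minimal corners that are at
most $(x,y)$ minus the number of notches that are at most $(x,y)$. Taking
differences in both coordinates gives
\begin{equation}\label{eq:euler}
e(\sigma)=\sum_{\substack{1\le x,y\le m\\ (x,y)\text{ active}}}
\bigl(\chi(x,y)-\chi(x-1,y)-\chi(x,y-1)+\chi(x-1,y-1)\bigr).
\end{equation}
Fix pairs $(x',y')\le(x,y)$, and group the permutations of size $m$ according to
their set of points outside the box at $(x',y')$. Whether $(x,y)$ is active
depends only on the group. If the box has $j$ points, then its content runs once
through every permutation of size $j$ as $\sigma$ runs through the group. So the
sum of $\chi(x',y')$ over the group is $C_j(\gamma)$. The groups do not depend
on $\gamma$. Summing \eqref{eq:euler} over $\sigma$ therefore gives
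\begin{equation}\label{eq:universal}
\sum_{|\sigma|=m}e(\sigma)=\sum_{j=0}^m a_{m,j}\,C_j(\gamma)
\end{equation}
for integers $a_{m,j}$ that do not depend on $\gamma$.

Now view the minimal corners as the vertices of a path and the notches as its
edges. Both ends of an active edge are active, so $e(\sigma)$ is the number of
connected components of the active subgraph. In particular $e(\sigma)\ge0$, with
equality exactly when $\sigma$ avoids $\gamma\oplus1$. Hence the left side of
\eqref{eq:universal} exceeds $C_m(\gamma\oplus1)$ by the sum of $e(\sigma)-1$
over the permutations with $e(\sigma)\ge2$. It remains to find these
permutations. Put $s=|\gamma|+r$.

Suppose $e(\sigma)\ge2$. Then there are indices $a\le i<b$ such that the minimal
corners $a$ and $b$ are active and the $i$-th notch is not. The box $\rho$ at
this notch is a fork, whose minimal corners are the corners $i$ and $i+1$ of
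$\sigma$. So $|\rho|\ge s$. Let $P$ and $Q$ be points witnessing that the
corners $a$ and $b$ are active. The point $P$ is above the box and $Q$ is to the
right of it. Since the notch is not active, $P$ is not to the right of the box
and $Q$ is not above it. In particular $P\ne Q$, and $m\ge s+2$.

If $m=s+2$, then $\rho$ is a fork of size $s$, the point $P$ is the highest
point of $\sigma$, and $Q$ is the rightmost. A minimal corner with index less
than $i$ has the value of $P$, and one with index greater than $i+1$ has the
position of $Q$. Neither can be active. Thus $a=i$, $b=i+1$ and $e(\sigma)=2$.
Write the minimal corners of $\rho$, in its own coordinates, as $(x,s)$ and
$(s,y)$. Then $P$ lies in one of the $s-x$ gaps between positions $x$ and $s$ of
$\rho$, and $Q$ lies in one of the $s-y$ gaps between values $y$ and $s$.

Conversely, start with a fork $\rho$ of size $s$, and insert a new highest point
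and a new rightmost point in any two such gaps. In the resulting permutation
$\sigma$, the fork $\rho$ is the box at $(s+1,s+1)$. Its two minimal corners are
consecutive minimal corners of $\sigma$. Both are active and the notch between
them is not, so $e(\sigma)\ge2$. Since $\sigma$ determines $\rho$ and the gaps,
exactly $w_r(\gamma)$ permutations of size $s+2$ have $e(\sigma)\geq2$, and each
has $e(\sigma)=2$.
\end{proof}

For example, $123$ and $231$ are Wilf-equivalent and $1$-stable. The only fork
of $123$ of size $4$ is $1243$, which has weight $1$, while $231$ has no fork of
size $4$. The theorem gives $|\Av_6(1234)|-|\Av_6(2314)|=1$, in agreement with
the known values $513$ and $512$.

We never need the numbers $a_{m,j}$, because they can be cancelled by a
symmetry. Let $\sigma^*$ be the reflection of $\sigma$ in the diagonal running
from northwest to southeast. Reflection preserves containment, and
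\[
(\alpha\oplus\beta)^*=\beta^*\oplus\alpha^*,\qquad
(\alpha\ominus\beta)^*=\alpha^*\ominus\beta^*.
\]
In particular, $C_j(\gamma^*)=C_j(\gamma)$ and
$C_m(\gamma^*\oplus1)=C_m(1\oplus\gamma)$. Applying Theorem~\ref{thm:append} to
$\gamma$ and to $\gamma^*$ gives the following.

\begin{corollary}\label{cor:difference}
If $\gamma$ and $\gamma^*$ are $r$-stable, then
\[
|\Av_m(\gamma\oplus1)|-|\Av_m(1\oplus\gamma)|=
\begin{cases}
0 & \text{if } m<|\gamma|+r+2,\\
w_r(\gamma)-w_r(\gamma^*) & \text{if } m=|\gamma|+r+2.
\end{cases}
\]
\end{corollary}

\section{Cancelling common summands}\label{sec:sums}

To use Corollary~\ref{cor:difference} we need to choose $w_r(\gamma)$ and
$w_r(\gamma^*)$ independently. We will take $\gamma$ to be a sum of two
permutations, each controlling one of these numbers. The first lemma is used
both here and in Section~\ref{sec:chain}.

\begin{lemma}\label{lem:cancel}
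Suppose that $\sigma$ is the union of an occurrence $f$ of $\kappa\oplus\mu$ and
an occurrence $g$ of $\kappa\oplus\nu$. Let $S=f(\mu)\cup g(\nu)$. Then
$|\sigma|\ge|\kappa|+|S|$. If equality holds, then $\sigma\setminus S$ is
$f(\kappa)$ or $g(\kappa)$, and it lies southwest of $S$.
\end{lemma}
\begin{proof}
A point of $f(\kappa)\cap g(\nu)$ and a point of $g(\kappa)\cap f(\mu)$ would
each be southwest of the other. So one of these sets is empty, and by symmetry
we assume it is the first. Then $f(\kappa)$ is disjoint from $S$, which proves
the inequality.

If equality holds, then $\sigma\setminus S=f(\kappa)$, and this set is southwest
of $f(\mu)$. Since $g(\kappa)$ is disjoint from $g(\nu)$, it lies in
$f(\kappa)\cup f(\mu)$. It therefore equals $f(\kappa)$ or contains a point of
$f(\mu)$. In both cases $f(\kappa)$ is southwest of $g(\nu)$.
\end{proof}

By symmetry, the lemma has versions for a common last summand and for skew-sums,
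with the direction changed accordingly.

\begin{proposition}\label{prop:sum}
If $\gamma_1$ and $\gamma_2$ are $r$-stable, then $\gamma_1\oplus\gamma_2$ is
$r$-stable and $w_r(\gamma_1\oplus\gamma_2)=w_r(\gamma_2)$.
\end{proposition}
\begin{proof}
Consider an occurrence of $\gamma_1\oplus\gamma_2$ in a permutation of the form
$\gamma_1\oplus\rho$. Every point in the image of $\gamma_2$ has at least
$|\gamma_1|$ points to its left, so it belongs to $\rho$. Hence the corners of
$\gamma_1\oplus\gamma_2$ in $\gamma_1\oplus\rho$ are the translates of the
corners of $\gamma_2$ in $\rho$. It is thus enough to prove the following: if
$\sigma$ is a smallest fork of $\gamma_1\oplus\gamma_2$, of size
$s\le|\gamma_1|+|\gamma_2|+r$, then $\sigma=\gamma_1\oplus\rho$ for a fork
$\rho$ of $\gamma_2$.

Take $f$ and $g$ as in Lemma~\ref{lem:smallest}, with corners $(x,s)$ and
$(s,y)$, and put $S_i=f(\gamma_i)\cup g(\gamma_i)$. If $S_i$ is not a fork of
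$\gamma_i$, then it has an occurrence of $\gamma_i$ whose corner is at most the
corners of both $f(\gamma_i)$ and $g(\gamma_i)$. Suppose this happens for $i=1$
and for $i=2$. The occurrence in $S_1$ is then southwest of all of $S_2$.
Together, the two form an occurrence of $\gamma_1\oplus\gamma_2$ with corner at
most $(x,y)$, contradicting the minimality of $(x,s)$.

If $S_1$ is a fork of $\gamma_1$, then $|S_1|\ge|\gamma_1|+r$. So equality holds
in Lemma~\ref{lem:cancel} for the common last summand $\gamma_2$. One of
$f(\gamma_2)$ and $g(\gamma_2)$ then lies northeast of all other points of
$\sigma$ and has corner $(s,s)$, which is again a contradiction.

Therefore $S_2$ is a fork of $\gamma_2$, and $|S_2|\ge|\gamma_2|+r$. Equality
holds in Lemma~\ref{lem:cancel} for the common first summand $\gamma_1$, and
$\sigma=\gamma_1\oplus S_2$.
\end{proof}

\section{Encoding formulas with pairs of patterns}\label{sec:formulas}

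A \emph{common superpattern} of $\alpha$ and $\beta$ is a permutation containing
both. In this section we express $\#\Phi$ as a number of common superpatterns.
As in the reduction of \citet{bbl}, an occurrence of one permutation in another
selects a value for every variable. We add \emph{markers}, points of $\alpha$
that cannot be matched in $\beta$, so that the superpattern records the
selection.

Let $\Phi$ have variables $x_1,\dots,x_v$, of which the first $t$ are free, and
let it have $\ell$ clauses. Put $h=6v+7\ell$ and choose any integer $d\ge10h$.
Each of $\alpha$ and $\beta$ consists of a \emph{core} and a \emph{frame}. The
core is divided by value into a bottom, a middle and a top \emph{band}.

\paragraph*{The core of $\alpha$.}
From left to right there is one group of points for each variable $x_i$. It
consists, in this order, of
\begin{itemize}
\item a point $a_i$, then a marker if $i\le t$, then a point $b_i$,
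\item one \emph{literal point} for each clause involving $x_i$, in the order of
the clauses,
\item a point $e_i$.
\end{itemize}
The bottom band consists of the points $a_i,b_i,e_i$ and is increasing. The
middle band consists of the literal points. From bottom to top they are sorted
by clause, and within a clause as first, second and third literal. The top band
consists of the markers and is increasing.

\paragraph*{The core of $\beta$.}
From left to right there are groups $(1,0),(1,1),\dots,(v,0),(v,1)$, where
$(i,\varepsilon)$ stands for the choice $x_i=\varepsilon$. Each group consists,
in this order, of points $a$ and $b$, some points of the middle band, and a
point $e$. The bottom band consists of the $2v$ triples $a,b,e$ and forms the
sum of $v$ copies of $456123$. The top band is empty.

The middle band has seven points for each clause, and is sorted from bottom to
top by clause. The seven points of a clause carry, from bottom to top, the
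labels
\begin{equation}\label{eq:word}
1T,\quad 2F,\quad 1F,\quad 2T,\quad 3F,\quad 2F,\quad 3T.
\end{equation}
A point labelled $jT$ is placed in the group whose choice makes the $j$-th
literal of the clause true. A point labelled $jF$ is placed in the group whose
choice makes it false. Within a group these points are sorted from left to right
by clause, and the two points labelled $2F$ of a clause are placed in decreasing
order. Of the eight words $1X,2Y,3Z$ with $X,Y,Z\in\{T,F\}$, the only one that
is not a subsequence of \eqref{eq:word} is $1F,2F,3F$.

\paragraph*{The frame.}
In both permutations the frame is a decreasing sequence of $d-h-t\ge8h$ points
to the right of the core. Its lowest $2h$ points lie between the bottom and the
middle band, the next $2h$ lie between the middle and the top band, and the
others lie above the core.

\medskip
The cores of $\alpha$ and $\beta$ have $3v+3\ell+t\le h$ and $h$ points,
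respectively. Hence $d-h\le|\alpha|\le|\beta|=d-t$.

\begin{proposition}\label{prop:sat}
The permutations $\alpha$ and $\beta$ have no common superpattern of size less
than $d$, and exactly $\#\Phi$ common superpatterns of size $d$.
\end{proposition}
\begin{proof}
Let $\delta$ have size at most $d$, and fix occurrences of $\alpha$ and $\beta$
in it. Each occurrence increases each coordinate of a point by an amount between
$0$ and $h$. So if a point of $\alpha$ and a point of $\beta$ have the same
image, then their positions differ by at most $h$, and so do their values. In
both $\alpha$ and $\beta$, the points of the core have position at most $h$, and
the three bands have their values in
\[
[1,h],\qquad[2h+1,3h],\qquad[4h+1,5h].
\]
A frame point with position at most $2h$ has at least $6h$ frame points below
it, so its value exceeds $6h$. Therefore two points with the same image both
belong to the frame or both belong to the same band.

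The top band of $\beta$ is empty, so the $t$ markers are mapped outside the
occurrence of $\beta$. Since $|\beta|=d-t$, it follows that $|\delta|=d$ and that
$\delta$ consists of $\beta$ and the markers. All other points of $\alpha$ are
mapped into $\beta$, band to band and frame onto frame.

The bottom band of $\alpha$ is increasing of size $3v$. Its image must use one
of the two increasing triples in each copy of $456123$. This selects one group
for each variable, and so defines an assignment. The literal points of $x_i$ lie
between $b_i$ and $e_i$, so they are mapped into the selected group. They form
an increasing sequence with one point for each clause involving $x_i$. An
increasing sequence in the middle band of that group has at most one point from
each such clause. Hence every literal point is mapped to a point of its own
clause, and the label of that point gives the number and the truth value of the
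literal. The three labels used in a clause form a subsequence of
\eqref{eq:word}, so the assignment satisfies $\Phi$.

The marker of $x_i$ lies between the points $a$ and $b$ of the selected group,
which have consecutive positions in $\beta$. In value, the markers are
increasing and lie between two specified frame points that are consecutive in
$\beta$. Thus $\delta$ is determined by the values of the free variables. It
also determines them, because the markers are the points of $\delta$ with values
$5h+1,\dots,5h+t$, and their positions reveal the selected groups.

Finally, take any satisfying assignment. Map the frame of $\alpha$ onto that of
$\beta$, each triple $a_i,b_i,e_i$ to the selected triple, and the literal
points of each clause to a subsequence of \eqref{eq:word} with the correct truth
values. This is an occurrence in $\beta$ of $\alpha$ without its markers.
Inserting the markers gives a common superpattern of size $d$.
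\end{proof}

\section{Going from two patterns to one}\label{sec:chain}

A smallest fork is a union of two occurrences of one pattern. To obtain a union
of $\alpha$ and $\beta$ instead, we use a skew-sum whose first half repeats
$\alpha$ and whose second half repeats $\beta$. When two occurrences of it are
offset by one period, the last $\alpha$ of one meets the first $\beta$ of the
other. We must show that there is no other way to form a fork with so few
points. For this, we put in each period a word that matches none of its own
shifts well.

\begin{definition}
A \emph{$d$-ruler} is a skew-sum $u=c_1\ominus\dots\ominus c_{8d}$ of
skew-indecomposable permutations of size $7$, called \emph{letters}, for which
there are no indices $i_1<\dots<i_d$ and $j_1<\dots<j_d$ with $i_p<j_p$ and
$c_{i_p}=c_{j_p}$ for all $p$.
\end{definition}

Rulers are a form of the self-matching strings of \citet{hs}. We include a short
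construction by the method of conditional expectations.

\begin{lemma}\label{lem:ruler}
A $d$-ruler can be computed in time polynomial in $d$.
\end{lemma}
\begin{proof}
As letters we use the $720$ permutations of size $7$ that begin with $1$. Call a
choice of indices $i_1<\dots<i_d$ and $j_1<\dots<j_d$ with $i_p<j_p$ for all $p$
a \emph{system}. There are at most $\binom{8d}{d}^2\le(8e)^{2d}<720^d$ systems.

Suppose that $c_1,\dots,c_q$ have been chosen. Give a pair $i<j$ the score
$1/720$ if $j>q$. If $j\le q$, give it the score $1$ when $c_i=c_j$ and $0$
otherwise. Let $E_q$ be the sum over all systems of the product of the scores of
the pairs $(i_p,j_p)$. It can be computed in polynomial time by dynamic
programming over $(p,i_p,j_p)$, and $E_0<1$. A system has at most one pair with
$j_p=q+1$, so the average of $E_{q+1}$ over the choices of $c_{q+1}$ is $E_q$.
We choose $c_{q+1}$ so that $E_{q+1}\le E_q$. At the end $E_{8d}<1$, and
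$E_{8d}$ is the number of systems that violate the definition of a ruler.
\end{proof}

For the rest of this section we write skew-sums as concatenations. Let $d\ge7$
and $N\ge22$, let $u$ be a $d$-ruler, and let $\iota$ be the increasing
permutation of size $d+1$. For permutations $\alpha$, $\beta$ and $\delta$ of
size at most $d$, define
\begin{align*}
\Gamma&=(21)\;\iota\;(\iota\,u\,\alpha)^N\,(\iota\,u\,\beta)^N\;\iota\;\iota\;(21),\\
\Gamma[\delta]&=(21)\;\iota\;(\iota\,u\,\alpha)^N\,(\iota\,u\,\delta)\,
(\iota\,u\,\beta)^N\;\iota\;\iota\;(21).
\end{align*}
Each consists of a \emph{head} $(21)\,\iota$, a sequence of \emph{periods}, and
a \emph{tail} $\iota\,\iota\,(21)$. The \emph{blocks} are the letters of the
rulers and the displayed copies of $21$, $\iota$, $\alpha$, $\beta$ and
$\delta$. We put
\[
r=|\iota|+|u|+d=58d+1,
\]
so that $|\Gamma[\delta]|=|\Gamma|+r$ when $|\delta|=d$.

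\begin{lemma}\label{lem:are-forks}
Let $\delta$ be a common superpattern of $\alpha$ and $\beta$ of size $d$, and
let $s=|\Gamma|+r$. Then $\Gamma[\delta]$ is a fork of $\Gamma$ with minimal
corners $(s-1,s)$ and $(s,s-1)$.
\end{lemma}
\begin{proof}
We first give an occurrence that misses the rightmost point. Map the head and
the $2N$ periods of $\Gamma$ into the head and the first $2N$ periods of
$\Gamma[\delta]$. What remains of $\Gamma[\delta]$ is
$\iota\,u\,\beta\,\iota\,\iota\,(21)$. Map the tail to the first two blocks
$\iota$ there, one point of the third, and the first point of $21$.

Next we give an occurrence that misses the highest point. Map the periods and
the tail of $\Gamma$ into the last $2N$ periods and the tail of
$\Gamma[\delta]$. What remains is $(21)\,\iota\,\iota\,u\,\alpha$. Map the head
to the second point of $21$, one point of the first $\iota$, and the second
$\iota$.

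Now consider an arbitrary occurrence. Since $\iota$ is skew-indecomposable and
larger than all other blocks, each block $\iota$ of $\Gamma$ is mapped onto a
block $\iota$ of $\Gamma[\delta]$. Exactly one block $\iota$ of $\Gamma[\delta]$
is skipped in this way. If the occurrence misses the rightmost point, then the
skipped block is the last one. In that case the initial $21$ is mapped onto the
initial $21$, so the highest point is used. The final $21$ is mapped into the
final $\iota\,(21)$ and does not fit inside $\iota$, so the corner is $(s-1,s)$.
In the same way, an occurrence that misses the highest point skips the first
block $\iota$ and has corner $(s,s-1)$. All other occurrences have corner
$(s,s)$.
\end{proof}

\begin{theorem}\label{thm:chain}
Suppose that $\alpha$ and $\beta$ have no common superpattern of size less than
$d$. Then $\Gamma$ and $\Gamma^*$ are $r$-stable, and both $w_r(\Gamma)$ and
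$w_r(\Gamma^*)$ equal the number of common superpatterns of $\alpha$ and $\beta$
of size $d$.
\end{theorem}
\begin{proof}
The permutation $\Gamma^*$ is given by the same construction, applied to
$\alpha^*$, $\beta^*$ and the $d$-ruler $u^*$. So it is enough to treat
$\Gamma$. Let $\sigma$ be a smallest fork of $\Gamma$, and suppose that its size
$s$ is at most $|\Gamma|+r$. We show that $\sigma=\Gamma[\delta]$ for a common
superpattern $\delta$ of size $d$. The theorem then follows from
Lemma~\ref{lem:are-forks}, since these forks are distinct and have weight $1$.

By Lemma~\ref{lem:smallest}, $\sigma$ is the union of an occurrence $f$ with
corner $(x,s)$ and an occurrence $g$ with corner $(s,y)$, where $x,y<s$. Say
that a letter $c$ of $\Gamma$ is \emph{shared} if $g(c)\subseteq f(\Gamma)$.
Since $c$ is skew-indecomposable, $f^{-1}(g(c))$ then lies in a single block of
$\Gamma$, which we call the \emph{target} of $c$. If the target is a letter,
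then it is the same permutation as $c$. We make two observations.

First, the target of $c$ comes strictly after $c$. Otherwise $g(c)$ is northwest
of the image under $f$ of every block after $c$. We could then use $g$ on the
blocks up to and including $c$, and $f$ on the remaining blocks. This occurrence
of $\Gamma$ has corner $(x,y)$, contradicting the minimality of $(x,s)$.

Second, $f^{-1}g$ increases the position of a point by at most $r$, since $g$
increases positions by at most $r$ and $f$ does not decrease them.

Let $U_1,\dots,U_{2N}$ be the rulers of $\Gamma$. For a letter $c$ of $U_a$,
write $c^+$ and $c^{++}$ for the letters with the same index in $U_{a+1}$ and
$U_{a+2}$. Call $c$ an \emph{anchor} if $g(c)=f(c^+)$. We claim that among any
$20$ of the rulers $U_1,\dots,U_{2N-2}$, at least one contains an anchor.

At most $r<60d$ points are mapped by $g$ outside $f(\Gamma)$. So one of the $20$
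rulers, say $U_a$, has fewer than $3d$ such points, and hence more than $5d$
shared letters. For a shared letter $c$ of $U_a$, the letter $c^{++}$ begins
more than $2|u|=112d>r$ positions after $c$ begins. By the two observations, the
target of $c$ lies strictly between $c$ and $c^{++}$. If $c$ is not an anchor,
then its target is one of the following:
\begin{enumerate}
\item a letter of $U_a$ with a larger index,
\item a letter of $U_{a+1}$ with a smaller index,
\item a letter of $U_{a+1}$ with a larger index,
\item a letter of $U_{a+2}$ with a smaller index,
\item one of the four blocks between $U_a$ and $U_{a+2}$ that are not letters.
\end{enumerate}
The map $f^{-1}g$ is injective and preserves order. By the definition of a
ruler, each of the first four cases therefore applies to fewer than $d$ letters.
The blocks in the last case have at most $4d+2\le7d$ points in total, so that
case applies to at most $d$ letters. This accounts for fewer than $5d$ shared
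letters, which proves the claim.

Choose an anchor $c$ in one of $U_1,\dots,U_{20}$ and an anchor $c'$ in one of
$U_{N+1},\dots,U_{N+20}$. Cutting $\Gamma$ just after $c$ and just before $c'$,
or instead just after $c^+$ and just before $(c')^+$, gives two decompositions
\[
\Gamma=\lambda_g\;(\mu\,\alpha\,\nu)\;\rho_g=\lambda_f\;(\mu\,\beta\,\nu)\;\rho_f.
\]
The displayed $\alpha$ belongs to period $N$ and the displayed $\beta$ to period
$N+1$. The same $\mu$ and $\nu$ appear in both decompositions because each half
of $\Gamma$ is periodic. Moreover, for every $\delta$ we have
$\Gamma[\delta]=\lambda_f\,\mu\,\delta\,\nu\,\rho_g$, and so
\begin{equation}\label{eq:budget}
|\Gamma|+r=|\lambda_f|+|\mu|+d+|\nu|+|\rho_g|.
\end{equation}

Every point of $\sigma$ belongs to $f(\Gamma)$ or $g(\Gamma)$. Hence it lies
northwest of, inside, or southeast of $g(c)=f(c^+)$, and likewise for the second
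anchor. It follows that $\sigma=\sigma_0\ominus\sigma_1\ominus\sigma_2$, where
\[
\sigma_0=f(\lambda_f)\cup g(\lambda_g),\qquad
\sigma_1=f(\mu\,\beta\,\nu)\cup g(\mu\,\alpha\,\nu),\qquad
\sigma_2=f(\rho_f)\cup g(\rho_g).
\]
Clearly $|\sigma_0|\ge|\lambda_f|$ and $|\sigma_2|\ge|\rho_g|$. Let
$\delta=f(\beta)\cup g(\alpha)$, for the displayed blocks $\beta$ and $\alpha$.
This is a common superpattern, so $|\delta|\ge d$. Applying
Lemma~\ref{lem:cancel} first to $\mu$ and then to $\nu$ gives
$|\sigma_1|\ge|\mu|+|\delta|+|\nu|$. As $s\le|\Gamma|+r$,
Equation~\eqref{eq:budget} forces all of these inequalities to be equalities.
Thus $\sigma_0=\lambda_f$, $\sigma_2=\rho_g$ and $|\delta|=d$, and the equality
case of Lemma~\ref{lem:cancel} gives $\sigma_1=\mu\,\delta\,\nu$. Therefore
$\sigma=\Gamma[\delta]$.
\end{proof}

\section{Hardness of counting and comparing}\label{sec:hard}

We can now combine the results of the previous sections.

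\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that both formulas have at least one variable. Let
$d=70\max(\|\Phi\|,\|\Psi\|)$, $N=22$ and $r=58d+1$. Compute a $d$-ruler by
Lemma~\ref{lem:ruler}. For each formula, build the pair $\alpha,\beta$ of
Section~\ref{sec:formulas} with this value of $d$, and then the permutation
$\Gamma$ of Section~\ref{sec:chain}. Call the results $\Gamma_\Phi$ and
$\Gamma_\Psi$. By Proposition~\ref{prop:sat} and Theorem~\ref{thm:chain}, these
permutations and their reflections are $r$-stable, with
$w_r(\Gamma_\Phi)=\#\Phi$ and $w_r(\Gamma_\Psi^*)=\#\Psi$. Put
\[
\gamma=\Gamma_\Psi\oplus\Gamma_\Phi,\qquad n=|\gamma|+r+2.
\]
Then $\gamma^*=\Gamma_\Phi^*\oplus\Gamma_\Psi^*$. By Proposition~\ref{prop:sum},
both $\gamma$ and $\gamma^*$ are $r$-stable, with $w_r(\gamma)=\#\Phi$ and
$w_r(\gamma^*)=\#\Psi$. Corollary~\ref{cor:difference} gives the stated
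differences. Every step takes polynomial time, and $n=O(d)$.
\end{proof}

The proof works for every $N\ge22$. The two patterns have size
$k=|\gamma|+1\ge N$, while $n-k=58d+2$ does not depend on $N$.

\begin{corollary}\label{cor:sharp}
Computing $|\Av_n(\pi)|$ from $\pi$ and $n$ is $\shP$-hard, and is equivalent
under polynomial-time Turing reductions to counting the satisfying assignments
of a formula. For every fixed $\varepsilon>0$, it remains $\shP$-hard when
$n\le|\pi|+|\pi|^\varepsilon$. For every fixed $q\ge2$, computing
$|\Av_n(\pi)|$ modulo $q$ is at least as hard as counting satisfying assignments
modulo $q$.
\end{corollary}
\begin{proof}
Let $\Psi$ consist of all eight clauses on three variables, so that $\#\Psi=0$.
By Theorem~\ref{thm:main}, $\#\Phi$ is the difference of two numbers of the form
$|\Av_n(\pi)|$. This gives hardness both exactly and modulo $q$. Taking
$N\ge(58d+2)^{1/\varepsilon}$ gives the restricted statement. Conversely,
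$|\Av_n(\pi)|$ is in $\shP^{\NP}$, since a machine can guess a permutation and
ask the oracle whether it contains $\pi$. Every function in $\shP^{\NP}$ can be
computed in polynomial time with a $\shP$ oracle \citep{tw}.
\end{proof}

\begin{corollary}\label{cor:eth}
Unless the exponential time hypothesis fails, no algorithm computes
$|\Av_n(\pi)|$ in time $2^{o(n)}$ for all patterns $\pi$ of size at most $n$.
\end{corollary}
\begin{proof}
With the same $\Psi$, two calls to such an algorithm would compute $\#\Phi$ in
time $2^{o(\|\Phi\|)}$.
\end{proof}

For a pattern of size $k$, one can list the permutations of size $n$ that
contain it, by inserting $n-k$ points in all possible ways, in time
$2^{O((n-k)\log n)}n^{O(1)}$. Under the hypothesis, Corollary~\ref{cor:eth}
rules out time $2^{o(n-k)}n^{O(1)}$. So this exhaustive method is optimal up to
a logarithmic factor in the exponent.

\begin{corollary}\label{cor:compare}
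Given patterns $\pi$ and $\tau$ of the same size and an integer $n$ in unary,
\begin{enumerate}
\item deciding whether $|\Av_n(\pi)|>|\Av_n(\tau)|$ is $\PP^{\NP}$-complete,
\item deciding whether $|\Av_m(\pi)|=|\Av_m(\tau)|$ for all $m\le n$ is
$\CeP^{\NP}$-complete,
\end{enumerate}
both under polynomial-time many-one reductions. Neither problem lies in the
polynomial hierarchy unless the hierarchy collapses.
\end{corollary}
\begin{proof}
The differences $|\Av_m(\pi)|-|\Av_m(\tau)|$ are in $\GapP^{\NP}$, and so is the
sum of their squares over $m\le n$. This gives membership. Hardness follows from
Lemma~\ref{lem:gap} and Theorem~\ref{thm:main}. With an oracle for either
problem, a nondeterministic machine can guess and verify values of $\shP$
functions. The last statement follows, because the polynomial hierarchy is
contained in $\mathsf{P}^{\shP}$ \citep{toda}.
\end{proof}

One might hope that the gap between two principal classes always counts some
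easily recognised family of objects. Following an argument that \citet{ipp} used
for characters of the symmetric group, we can show that this is unlikely.

\begin{corollary}
Unless $\NP=\mathsf{coNP}$, the function
$\bigl||\Av_n(\pi)|-|\Av_n(\tau)|\bigr|$ is not in $\shP$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to formulas with no free variables, where $\Psi$ is
satisfiable. The function is then positive exactly when $\Phi$ is unsatisfiable.
If it were in $\shP$, unsatisfiability would be in $\NP$.
\end{proof}

Finally, the construction gives an unconditional lower bound on the number of
terms needed to tell two principal classes apart.

\begin{corollary}
For infinitely many $k$, there are two patterns of size $k$ that are not
Wilf-equivalent but have equally many avoiders of every size up to $1.01k$.
\end{corollary}
\begin{proof}
Take arbitrarily large formulas with $\#\Phi\ne\#\Psi$. For $N=22$ we have
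$|\Gamma|\le44r+3(d+1)+4\le45r$, so $k\le90r+1$. The two counting sequences
agree up to size $k+r\geq1.01k$ and differ at the next size.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm:main} shows that the counting sequences of principal classes
can encode any problem in $\shP$. Unless $\mathsf{P}=\NP$, no enumeration method
can therefore run in polynomial time on all single patterns. We close with some
questions that our argument leaves open.

\paragraph*{Fixed patterns.}
A smallest fork of $\gamma$ has at most $2|\gamma|$ points, so our method only
sees sizes comparable to that of the pattern. Each fixed principal class,
including $\Av(1324)$, might still have a polynomial-time algorithm of its own.
Corollary~\ref{cor:eth} limits how uniform such algorithms could be: under the
exponential time hypothesis, patterns of size $k$ cannot all be handled in time
$2^{o(k)}n^{o(k/\log k)}$. It remains open whether the theorem of \citet{gp}
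holds for a single fixed pattern.

\paragraph*{Layered and separable patterns.}
Containment of a separable pattern can be tested in polynomial time \citep{bbl},
so for these patterns the counting problem lies in $\shP$. The permutations of
Section~\ref{sec:formulas} are not separable in general. We do not know whether
the problem is $\shP$-complete for separable patterns, or even for layered ones.

\paragraph*{Wilf-equivalence.}
Corollary~\ref{cor:compare} concerns equality up to a given size. When
$\#\Phi=\#\Psi$, our two counting sequences may still differ later. So the
corollary does not rule out a simple criterion for the Wilf-equivalence of two
single patterns.

\paragraph*{Approximate counting and random sampling.}
The proportion of permutations of size $n$ that contain a given pattern of size
$k$ is at most $\binom nk/k!$, which is tiny in our construction. Our results
are therefore about exact enumeration only. It would be interesting to know the
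complexity of approximate counting, and of random sampling, when $n$ is large
enough for avoiders to be rare.

\begin{thebibliography}{99}

\bibitem[Albert and Atkinson(2005)]{aa}
M.~H. Albert and M.~D. Atkinson.
Simple permutations and pattern restricted permutations.
\emph{Discrete Math.}, 300:1--15, 2005.

\bibitem[Albert et~al.(2005)]{alr}
M.~H. Albert, S.~Linton, and N.~Ru\v{s}kuc.
The insertion encoding of permutations.
\emph{Electron. J. Combin.}, 12:R47, 2005.

\bibitem[Backelin et~al.(2007)]{bwx}
J.~Backelin, J.~West, and G.~Xin.
Wilf-equivalence for singleton classes.
\emph{Adv. in Appl. Math.}, 38:133--148, 2007.

\bibitem[Bean et~al.(2021)]{bnu}
C.~Bean, \'E.~Nadeau, and H.~Ulfarsson.
Enumeration of permutation classes and weighted labelled independent sets.
\emph{Discrete Math. Theor. Comput. Sci.}, 22(2), 2021.

\bibitem[B\'ona(1997)]{bona}
M.~B\'ona.
Exact enumeration of $1342$-avoiding permutations: a close link with labeled
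trees and planar maps.
\emph{J. Combin. Theory Ser. A}, 80:257--272, 1997.

\bibitem[Bose et~al.(1998)]{bbl}
P.~Bose, J.~F. Buss, and A.~Lubiw.
Pattern matching for permutations.
\emph{Inform. Process. Lett.}, 65:277--283, 1998.

\bibitem[Fenner et~al.(1994)]{ffk}
S.~A. Fenner, L.~J. Fortnow, and S.~A. Kurtz.
Gap-definable counting classes.
\emph{J. Comput. System Sci.}, 48:116--148, 1994.

\bibitem[Garrabrant and Pak(2016)]{gp}
S.~Garrabrant and I.~Pak.
Permutation patterns are hard to count.
In \emph{Proc. 27th ACM--SIAM Symposium on Discrete Algorithms}, pages 923--936,
2016.

\bibitem[Gessel(1990)]{gessel}
I.~M. Gessel.
Symmetric functions and P-recursiveness.
\emph{J. Combin. Theory Ser. A}, 53:257--285, 1990.

\bibitem[Guti\'errez et~al.(2026)]{gip}
\'A.~Guti\'errez, C.~Ikenmeyer, and G.~Panova.
Counting in logarithmic space.
arXiv:2607.15881, 2026.

\bibitem[Haeupler and Shahrasbi(2021)]{hs}
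B.~Haeupler and A.~Shahrasbi.
Synchronization strings: codes for insertions and deletions approaching the
Singleton bound.
\emph{J. ACM}, 68(5), 2021.

\bibitem[Ikenmeyer et~al.(2024)]{ipp}
C.~Ikenmeyer, I.~Pak, and G.~Panova.
Positivity of the symmetric group characters is as hard as the polynomial time
hierarchy.
\emph{Int. Math. Res. Not.}, 2024.

\bibitem[Impagliazzo et~al.(2001)]{ipz}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{J. Comput. System Sci.}, 63:512--530, 2001.

\bibitem[K\"obler et~al.(1989)]{kst}
J.~K\"obler, U.~Sch\"oning, and J.~Tor\'an.
On counting and approximation.
\emph{Acta Inform.}, 26:363--379, 1989.

\bibitem[Pratt(1973)]{pratt}
V.~R. Pratt.
Computing permutations with double-ended queues, parallel stacks and parallel
queues.
In \emph{Proc. 5th ACM Symposium on Theory of Computing}, pages 268--277, 1973.

\bibitem[Ray and West(2003)]{rw}
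N.~Ray and J.~West.
Posets of matrices and permutations with forbidden subsequences.
\emph{Ann. Comb.}, 7:55--88, 2003.

\bibitem[Toda(1991)]{toda}
S.~Toda.
PP is as hard as the polynomial-time hierarchy.
\emph{SIAM J. Comput.}, 20:865--877, 1991.

\bibitem[Toda and Watanabe(1992)]{tw}
S.~Toda and O.~Watanabe.
Polynomial-time 1-Turing reductions from \#PH to \#P.
\emph{Theoret. Comput. Sci.}, 100:205--221, 1992.

\bibitem[\'Ulfarsson(2026)]{ulfarsson}
H.~A.~S. \'Ulfarsson.
Protected tails and polynomial-time enumeration of permutations avoiding a
direct sum of an increasing pattern and 231.
arXiv:2609.15642, 2026.

\bibitem[Vatter(2026)]{vatter}
V.~Vatter.
An assortment of problems in permutation patterns: unimodality, equivalence,
derangements, and sorting.
\emph{Discrete Math. Theor. Comput. Sci.}, 28(1), 2026. arXiv:2602.16355.

\bibitem[Wilf(1982)]{wilf}
H.~S. Wilf.
What is an answer?
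\emph{Amer. Math. Monthly}, 89:289--292, 1982.

\bibitem[Zeilberger(1998)]{zeilberger}
D.~Zeilberger.
Enumeration schemes and, more importantly, their automatic generation.
\emph{Ann. Comb.}, 2:185--195, 1998.

\bibitem[Zinn-Justin(2026)]{zj}
P.~Zinn-Justin.
$q$-Difference equations for two classes of pattern avoiding permutations.
arXiv:2608.09078, 2026.

\end{thebibliography}

\end{document}
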